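\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\hc}{\hat c}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\BPS}{BPS}
\DeclareMathOperator{\udim}{\mathbf{dim}}

\begin{document}
\title[Attractor invariants and the Tits form]{A degree formula for Donaldson--Thomas invariants of quivers with quasi-homogeneous potentials}
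\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the attractor Donaldson--Thomas invariants of an arbitrary quiver with quasi-homogeneous potential are controlled by a weighted Tits form, in the way that Kac polynomials are controlled by the usual one. The proof uses a fixed point formula for the minimal exponent of a function. We deduce the attractor conjecture, up to finitely many dimension vectors, for noncommutative quotients of three-space.
\end{abstract}
\maketitle

\section{Introduction}

A quiver with potential has refined Donaldson--Thomas invariants for every generic stability condition \cite{KS,DM}. By \cite{AB}, all of them can be reconstructed from the attractor invariants $\Omega_d$, which belong to a stability condition determined by the dimension vector $d$ itself. For a symmetric quiver these are the usual DT invariants.

For the local Calabi--Yau threefolds where they are known, the attractor invariants are very sparse. Mozgovoy and Reineke \cite{MR} found that, for quotients of $\bC^3$ by even dihedral groups, they are described by an affine root system and take three non-zero values. In the presence of compact divisors, the attractor conjecture of \cite{BMP,MP} predicts that $\Omega_d=0$ unless $d$ is a coordinate vector or lies in the kernel of the skew Euler form. This is proved for local $\mathbb P^2$ in \cite{BDLP} and for local toric del Pezzo surfaces in \cite{Xi}. These proofs need a cut of the potential, and show case by case that stable modules vanish along it. The moduli space then has its expected dimension, which gives a quadratic inequality for $d$. Descombes and Pioline \cite{DP} proved such inequalities for generic potentials and $d=(1,\dots,1)$, and observed that they fail for general $d$.

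We prove a statement of this kind for every quiver and every quasi-homogeneous potential, with no cut, genericity or smoothness assumption. Give the arrows weights $R_a\ge0$ for which the potential has weight one, and put
\begin{equation}\label{tits}
q(d)=\sum_i d_i^2-\sum_{a:i\to j}(1-2R_a)d_id_j .
\end{equation}
Let $d$ be indivisible, and suppose for simplicity that the stable modules are nilpotent. Our main result, Theorem \ref{main}, says that the moduli space has dimension at most $1-q(d)$, and that the Hodge spectrum of its BPS cohomology has width at most $1-q(d)$. If the quiver is symmetric and a stable module exists, the BPS cohomology is non-zero and the width is exactly $1-q(d)$. This parallels the theorem of Kac \cite{Kac} that a Kac polynomial, when non-zero, has degree one minus the Tits form. The full statement is an exact formula, in which non-nilpotent modules are the only other contribution.

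On rays where $q$ is positive and semistable modules are nilpotent, we also treat divisible dimension vectors and list all possibilities. The attractor invariants along such a ray are zero, or are those of a Reid pagoda or of a Laufer flop (Theorem \ref{rays}). This applies to smash products of three-dimensional Calabi--Yau algebras with semisimple Hopf algebras, and to the $SU(3)$ ADE graphs (Corollary \ref{cor}). We obtain no result for divisible $d$ with $q(d)\le0$.

In physical terms, $1-q(d)$ is the central charge of a gauged linear sigma model, and the bound on the spectrum is the unitarity bound of \cite{LVW}. We derive it from a formula for Saito's minimal exponent of a function that is homogeneous for a $\bC^*$-action with weights of both signs (Theorem \ref{fixed}). For positive weights, the case of an isolated singularity is classical, and one of the two inequalities is proved in \cite{CDM}. We use the lowest Hodge piece of the vanishing cycles, whose support and positivity were studied by Schnell and Yang \cite{SY} and by Davis, L\H{o}rincz and Yang \cite{DLY}. It carries a locally finite measure which is rescaled by the action, and the sign of the scaling exponent gives the inequality. The idea of using the attractor condition to control the sign of a correction term to a quadratic form comes from \cite{BMP}.

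Section \ref{recoll} fixes the notation for attractor invariants and local quivers. Section \ref{minexp} proves the fixed point formula, and does not involve quivers. In Section \ref{comp} we evaluate this formula on graded modules. The main theorems, their applications and their proofs are in Section \ref{final}.

\section{Recollections on quivers with potentials and their DT invariants}\label{recoll}

\subsection{Quasi-homogeneous potentials}
Let $Q$ be a finite quiver with Euler form $\chi_Q$, and let $e_i\in\bZ^{Q_0}$ be the coordinate vectors. We put $\ang{d,e}=\chi_Q(d,e)-\chi_Q(e,d)$, so that
\[
\ang{d,e_i}=\sum_{a:i\to j}d_j-\sum_{a:j\to i}d_j .
\]
We call $d$ \emph{balanced} if $\ang{d,e_i}=0$ whenever $d_i\neq0$. For a symmetric quiver every $d$ is balanced.

Let $W$ be a finite linear combination of cycles of length at least three, with Jacobian algebra $J=\bC Q/\ang{\partial W}$. A \emph{weighting} is a map $R:Q_1\to\bQ_{\ge0}$ such that every cycle occurring in $W$ has total weight one. We fix a weighting, define $q$ by \eqref{tits}, and write $q(d,e)$ for the symmetric bilinear form with $q(d,d)=q(d)$. For example, the characteristic function of a cut is a weighting, and then $q(d)$ is the form $s(d,d)$ of \cite{MR}.

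We allow $\bC^*$-actions with rational weights, meaning actions of a finite cover. A function $g$ has weight $w$ if $g(tx)=t^wg(x)$, and a tangent vector at a fixed point has weight $w$ if $tv=t^wv$. The weighting gives an action on representations of $Q$, which multiplies the arrow $a$ by $t^{R_a}$.

\subsection{Attractor invariants}
Fix a ray $\rho=\bQ_{>0}d$ and a linear map $\eta:\bQ^{Q_0}\to\mathbb R$ with kernel $\bQ d$. A representation with dimension vector in $\rho$ is called \emph{semistable} if all its subrepresentations $N$ satisfy
\begin{equation}\label{stab}
\big(\ang{d,\udim N},\ \eta(\udim N)\big)\ge(0,0)
\end{equation}
in the lexicographic order. The simple objects of the resulting abelian category are called \emph{stable}. For each $e\in\rho$, this is King's stability \cite{Ki} for a small generic perturbation of $\ang{d,-}$.

Let $X_e$ be the moduli space of semistable representations of $Q$ of dimension vector $e$, and let $Z_e\subset X_e$ be the closed subset of $J$-modules. The variety $X_e$ is projective over the affine variety of semisimple representations, whose coordinate ring is generated by traces of cycles. Hence the nilpotent representations form a projective subvariety, and every point has a limit for $t\to0$. The function $f=\tr W$ on $X_e$ has weight one. The stable locus of $X_e$ is smooth, with tangent spaces $\Ext^1_Q(M,M)$. On this locus $Z_e$ is the critical locus of $f$, whose Zariski tangent spaces are $\Ext^1_J(M,M)$. If $e$ is indivisible, all points of $X_e$ are stable.

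Following \cite{DM}, we put
\[
\BPS_e=H_c(X_e,\phi_f\,\mathrm{IC}_{X_e})
\]
if $X_e$ has a stable point, and $\BPS_e=0$ otherwise. Here $\mathrm{IC}$ is normalized to be self-dual. The attractor invariant $\Omega_e$ is the class of $\BPS_e$ in the Grothendieck ring of monodromic mixed Hodge structures. By \cite[Theorem A]{DM}, the generating series of semistable $J$-modules along $\rho$ is
\[
\Exp\left(\frac{\sum_{e\in\rho}\Omega_e\,x^e}{\bL^{1/2}-\bL^{-1/2}}\right).
\]
The invariants do not depend on $\eta$ \cite[Theorem 3.7]{MP}. Our normalization gives a reduced point the invariant $1$. It differs from that of \cite{MR} by a factor $\bL^{1/2}$.

\subsection{Local quivers}\label{local}
A stable representation fixed by $\bC^*$ admits a \emph{grading} $M=\bigoplus_{\nu\in\bQ}M_\nu$, in which the arrow $a$ maps $M_\nu$ to $M_{\nu+R_a}$. For graded $M$ and $N$, the spaces $\Hom(M,N)$ and $\Ext^1_Q(M,N)$ are the kernel and the cokernel of
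\begin{equation}\label{complex}
\bigoplus_i\Hom(M_i,N_i)\longrightarrow\bigoplus_{a:i\to j}\Hom(M_i,N_j).
\end{equation}
A map from degree $\nu$ to degree $\nu'$ is given weight $\nu-\nu'$ in the first term, and weight $R_a+\nu-\nu'$ in the second. For stable $M=N$, this gives the weights of the tangent space at $M$.

Let $M_1,\dots,M_r$ be pairwise non-isomorphic graded stable $J$-modules with dimension vectors in $\rho$. Their local quiver $Q'$ has vertices $1,\dots,r$, and its arrows $i\to j$ form a homogeneous basis of $\Ext^1_Q(M_i,M_j)$. It is symmetric, and its arrows can have negative weights. Lift these bases homogeneously to the second term of \eqref{complex}. A representation $E$ of $Q'$ of dimension vector $m$ then defines a deformation $M+E$ of $M=\bigoplus M_i^{m_i}$, and
\[
\tr W(M+E)=\tr W'(E)
\]
for a polynomial potential $W'$ of weight one without constant or linear terms. By Luna's slice theorem \cite{AL}, the equivariant map $E\mapsto M+E$ is \'etale near $0$, both on the moduli stacks and on the coarse moduli spaces.

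The splitting theorem of \cite{DWZ} gives a formal change of variables taking $W'$ to $W_{\min}+W_2$. Here $W_2$ is a non-degenerate quadratic potential in some of the arrows, and $W_{\min}$ has order at least three in the remaining arrows. These remaining arrows form a symmetric quiver $Q_{\min}$ and give bases of the spaces $\Ext^1_J(M_i,M_j)$. The proof, by completing squares, also works with loops and preserves weights. Compare \cite{To} for the analogous description of moduli of sheaves.

It follows that the formal neighbourhood of $M$ in $Z_e$ is equivariantly isomorphic to that of $0$ in the moduli space of semisimple modules for $(Q_{\min},W_{\min})$. If $W_{\min}$ is a polynomial, the stalks of $\phi\,\mathrm{IC}$ at these two points also agree. Indeed, Artin approximation \cite{Ar} replaces the formal isomorphism between the germs of $\tr W'$ and $\tr(W_{\min}+W_2)$ on the coarse space by an \'etale one. The term $W_2$ is then removed by the Thom--Sebastiani theorem and \cite[Theorem A]{DM}.

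\subsection{DT invariants of two flops}
We write $[A_m]$ and $[D_m]$ for the normalized vanishing cohomology of the simple singularities, so that $[A_1]=1$. The following potentials describe the flopping curves of Reid's pagoda and of Laufer's flop.

\begin{theorem}\label{flops}
For the one-loop quiver with potential $x^{m+1}$, the only non-zero invariant is $\Omega_1=[A_m]$. For the two-loop quiver with potential $x^2y+y^{2m}$, $m\ge2$, the only non-zero invariants are $\Omega_1=[D_{2m+1}]$ and $\Omega_2=[A_{m-1}]$. Both Jacobian algebras are finite-dimensional.
\end{theorem}

The first assertion holds because the one-loop quiver has no simple representations of dimension greater than one. The two-loop case is due to van Garderen \cite[Theorem A]{vG}.

\section{Minimal exponents of homogeneous functions}\label{minexp}

In this section $X$ is a smooth connected quasi-projective variety of dimension $n$ with a $\bC^*$-action, and $f$ is a function of weight one. The vector field $\xi$ generating the action satisfies $\xi f=f$. So $f$ vanishes on its critical locus $Z$, which we assume to be non-empty.

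\subsection{The central charge of a critical point}
Let $\mathcal B=\mathcal O_X[\partial_z]\delta$ be the $\mathcal D$-module of the graph of $f$, where $z\delta=f\delta$ and $v\delta=-v(f)\partial_z\delta$ for vector fields $v$ on $X$. It has the filtration $F_j\mathcal B=\bigoplus_{i\le j}\mathcal O_X\partial_z^i\delta$ and the Kashiwara--Malgrange filtration $V$. With $s=-\partial_zz$, the operator $s+\beta$ is nilpotent on $\Gr_V^\beta\mathcal B$.

The modules $\Gr^0_V\mathcal B$ and $\bigoplus_{0<\beta<1}\Gr_V^\beta\mathcal B$ underlie the unipotent and non-unipotent parts of the mixed Hodge module of vanishing cycles \cite{S90}. Up to shifts, their Hodge filtrations are induced by $F$. The operator $s+\beta$ lowers their weight filtrations by two.

The minimal exponent $\ta_x$ of $f$ at $x\in Z$ is characterized as follows \cite{S16}: for $j\ge0$ and $0<\beta\le1$,
\begin{equation}\label{alpha}
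\ta_x\ge j+\beta\iff\partial_z^j\delta\in V^\beta\mathcal B\ \text{ near }x .
\end{equation}
For $f=0$ we have $\ta_x=0$. We put
\[
c_x=n-2\ta_x,\qquad c(f)=\max_{x\in Z}c_x .
\]

By the \emph{exponents} of a monodromic mixed Hodge structure we mean the rational numbers occurring in its Hodge spectrum, with $\bL$ having exponent one. For a cohomologically graded structure we take the exponents of all its cohomology groups. Let $H$ and $H_c$ be the cohomology and the compactly supported cohomology of $\phi_f\mathrm{IC}_X$. In either of them, the piece $\Gr^F_j$ of the summand coming from $\Gr_V^\beta$, $0\le\beta<1$, has exponent $n/2-j-\beta$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The function $c_x$ is upper semicontinuous and takes finitely many values. It satisfies $\dim_xZ\le c_x\le\dim T_xZ$.
\item All exponents of $H$ and $H_c$ lie in $[-c(f)/2,\,c(f)/2]$.
\item If $Z$ is proper and $K_X$ is trivial, then $c(f)/2$ and $-c(f)/2$ are exponents of $H_c$.
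\end{enumerate}
\end{lemma}

\begin{proof}
(1) Semicontinuity and finiteness follow from \eqref{alpha} and the bound $\ta_x\le n/2$ of \cite[Theorem E]{MuP}. Let $y$ be a general point of a component of $Z$ of dimension $a$. Restriction to a general transversal slice of codimension $a$ preserves the $V$-filtration \cite{DMST}. The same bound then gives $\ta_y\le(n-a)/2$, that is, $c_y\ge a$. Finally, the Morse lemma and the Thom--Sebastiani formula \cite{S94} show that $2\ta_x$ is at least the rank of the Hessian.

(2) By \eqref{alpha}, $F_j\Gr_V^\beta\mathcal B=0$ whenever $j+\beta<\min_x\ta_x$. Direct images, with or without compact support, do not lower the index at which the Hodge filtration of a right $\mathcal D$-module starts. So all exponents of $H$ and $H_c$ are at most $c(f)/2$. Since $H$ and $H_c$ are dual, the exponents are also at least $-c(f)/2$.

(3) Write $\min_x\ta_x=j+\beta$ with $0\le\beta<1$. The class of $\partial_z^j\delta$ is a non-zero global section of the lowest piece $F_j\Gr_V^\beta\mathcal B$. By strictness of proper direct images, $H^0(X,K_X\otimes F_j\Gr_V^\beta\mathcal B)$ is the lowest Hodge piece of the corresponding summand of $H^0$. It is non-zero and has exponent $c(f)/2$. The opposite exponent occurs by duality.
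\end{proof}

\subsection{A fixed point formula}
For a fixed point $p$ with tangent weights $w_1,\dots,w_n$, put
\[
\alpha(p)=\sum_iw_i,\qquad\hc(p)=n-2\alpha(p)=\sum_i(1-2w_i).
\]
We call $p$ \emph{terminal} in an invariant subset if no other point of this subset tends to $p$ for $t\to0$. We call it \emph{initial} if no other point tends to $p$ for $t\to\infty$.

The weight of an ample equivariant line bundle changes strictly, and always in the same direction, between the two ends of a non-trivial orbit. Therefore every connected component of a projective $\bC^*$-variety contains a terminal point.

\begin{proposition}\label{key}
Let $p\in Z$ be a fixed point, and let $Z_p=\{x\in Z\mid c_x\ge c_p\}$. If $p$ is terminal in $Z_p$, then $c_p\le\hc(p)$. If $p$ is initial in $Z_p$, then $c_p\ge\hc(p)$.
\end{proposition}

\begin{proof}
We may replace $X$ by any invariant open neighbourhood of $p$. Thus we assume that $X$ is affine and that $\ta_x\ge\ta_p$ for all $x\in Z$. We also assume that $X$ has a nowhere vanishing $n$-form $\omega$ of weight $\alpha(p)$. Write $\ta_p=j+\beta$ with $0\le\beta<1$.

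\emph{Step 1: an eigensection.} Let $u\in\Gr_V^\beta\mathcal B$ be the class of $\partial_z^j\delta$. By \eqref{alpha}, its support is $Z_p$, and $F_{j-1}\Gr_V^{\gamma}\mathcal B=0$ for all $0\le\gamma<1$. From $\xi\delta=-f\partial_z\delta=s\delta$ and $\partial_zs=(s-1)\partial_z$, we get
\[
\xi u=(s-j)u .
\]
Let $l$ be the smallest index such that the germ of $u$ at $p$ lies in the $l$-th step of the weight filtration. The group $\bC^*$ acts on $\mathcal B$, preserves all the filtrations and rescales $u$. So after shrinking $X$ equivariantly, $u$ lies in this step everywhere.

The $l$-th graded piece is a polarizable Hodge module. Choose a summand $\mathcal M$ of it, with strict support $\Sigma$, in which the image $\bar u$ of $u$ has a non-zero germ at $p$. The section $\bar u$ lies in the lowest Hodge piece of $\mathcal M$, which is a torsion-free sheaf on $\Sigma$. Hence $\Sigma$ is an irreducible invariant subvariety with $p\in\Sigma\subset Z_p$. The operator $s+\beta$ acts by zero on the graded piece, so $\xi\bar u=-\ta_p\bar u$. The section $m=\omega\otimes\bar u$ of the associated right $\mathcal D$-module therefore satisfies
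\begin{equation}\label{eigen}
m\cdot\xi=-(L_\xi\omega)\otimes\bar u-\omega\otimes\xi\bar u=(\ta_p-\alpha(p))\,m .
\end{equation}

\emph{Step 2: a measure.} On a smooth, dense, invariant open subset $\Sigma^\circ\subset\Sigma$, the module $\mathcal M$ is given by a polarized variation of Hodge structure $\mathcal V$. There $m$ is a top-degree holomorphic form with values in the smallest non-zero Hodge bundle $\mathcal F\subset\mathcal V$. The flat Hermitian form defined by the polarization is definite on $\mathcal F$. Pairing $m$ with itself thus gives a positive measure $\mu$ on $\Sigma^\circ$, which is non-zero on every non-empty open set.

This measure is finite on compact subsets of $\Sigma$. Indeed, let $\pi:\Sigma'\to\Sigma$ be a resolution which is an isomorphism over $\Sigma^\circ$ and has normal crossing boundary. By \cite{S91}, the lowest Hodge piece of the right module is $\pi_*(K_{\Sigma'}\otimes\mathcal F')$. Here $\mathcal F'$ is the extension of $\mathcal F$ inside the Deligne lattice whose residues have eigenvalues in $(-1,0]$. In boundary coordinates $y_i$, the density of $\mu$ is therefore $O(\prod_i|y_i|^{2a})$ for some $a>-1$.

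The vector field $\xi$ is tangent to $\Sigma^\circ$. Its right action on $K_{\Sigma^\circ}\otimes\mathcal V$ is minus the Lie derivative taken with the flat connection. Since the polarization is flat, \eqref{eigen} implies
\begin{equation}\label{scale}
\mu(tK)=t^{2(\alpha(p)-\ta_p)}\mu(K)
\end{equation}
for compact $K\subset\Sigma$ and real $t>0$.

\emph{Step 3: a contracted neighbourhood.} Suppose that $p$ is terminal. We claim that the graded domain $A=\mathcal O(\Sigma)$ has no non-zero element of positive weight. Otherwise $\operatorname{Proj}A_{\ge0}\to\operatorname{Spec}A_0$ is projective and dominant, hence surjective. So there are a point $x\in\Sigma$ which agrees with $p$ on $A_0$, and a function $g$ of positive weight with $g(x)\neq0$. If $g'$ has negative weight, some monomial $g^ag'^{\,b}$ with $a,b>0$ has weight zero. It vanishes at $p$, hence at $x$, and so $g'(x)=0$. Thus $x\neq p$ tends to $p$ for $t\to0$, a contradiction.

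Homogeneous generators of $A$ vanishing at $p$ now embed $\Sigma$ into a vector space with non-positive weights. Let $K$ be the intersection of $\Sigma$ with a closed polydisc around $p$. Then $tK\subset K$ for $t\ge1$, and $0<\mu(K)<\infty$. Equation \eqref{scale} gives $\alpha(p)\le\ta_p$, that is, $c_p\le\hc(p)$.

If $p$ is initial, the same argument gives $tK\subset K$ for $t\le1$, and hence $\alpha(p)\ge\ta_p$.
\end{proof}

\begin{theorem}\label{fixed}
\begin{enumerate}
\item If the set $\{x\in Z\mid c_x=c(f)\}$ is proper, then $c(f)\le\hc(p)$ for some fixed point $p\in Z$.
\item If $K_X$ has non-negative degree on all complete curves, and every point of $Z$ has a limit for $t\to0$, then $c(f)\ge\hc(p)$ for all fixed points $p\in Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{key} to a terminal point of the given set.

For (2), consider a non-trivial orbit with limits $p_0$ for $t\to0$ and $p_\infty$ for $t\to\infty$. The difference $\alpha(p_\infty)-\alpha(p_0)$ is a positive multiple of the degree of $K_X$ on its closure. Hence $\hc(p_0)\ge\hc(p_\infty)$. If $p$ is not initial in $Z$, it is the end $p_\infty$ of such an orbit in $Z$, and we replace it by $p_0$. This process stops, because the weight of an ample line bundle takes finitely many values. We reach an initial point $p'$ of $Z$, and $c(f)\ge c_{p'}\ge\hc(p')\ge\hc(p)$.
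\end{proof}

\section{Computation of \texorpdfstring{$\hat c$}{c}}\label{comp}

We return to the setting of Section \ref{recoll}. All stable modules in this section have dimension vectors on the fixed ray $\rho$.

\subsection{Weights of graded modules}
For a graded vector space $U$, let $\sigma(U)$ be the sum of $1-2w$ over the weights $w$ of a homogeneous basis. For graded representations $M$ and $N$, put
\[
\beta(M,N)=\sigma(\Hom(M,N))-\sigma(\Ext^1_Q(M,N)),\qquad
B(M,N)=\frac{\beta(M,N)+\beta(N,M)}2 .
\]
If $M$ is stable, then $\Hom(M,M)=\bC$ has weight zero, and so
\begin{equation}\label{cB}
\hc(M)=1-B(M,M).
\end{equation}
We also put $n(M)=\sum_\nu\nu\udim M_\nu$ and $h(M)=\ang{\udim M,n(M)}$.

\begin{lemma}\label{form}
Let $M$ and $N$ be graded stable representations with dimension vectors $d$ and $e$. Then
\[
B(M,N)=q(d,e)+\ang{e,n(M)}+\ang{d,n(N)}\ \ge\ q(d,e).
\]
In particular, $\hc(M)=1-q(d)-2h(M)$. We have $h(M)\ge0$, with equality if $d$ is balanced.
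\end{lemma}

\begin{proof}
Summing over the two terms of \eqref{complex} gives
\[
\beta(M,N)=\sum_id_ie_i-\sum_{a:i\to j}(1-2R_a)d_ie_j-2\chi_Q(n(M),e)+2\chi_Q(d,n(N)).
\]
The stated identity follows by symmetrization. Since all $R_a$ are non-negative, each $M_{\ge\nu}$ is a subrepresentation. Using $\ang{e,d}=0$ and \eqref{stab}, we find
\[
\ang{e,n(M)}=\int_{-\infty}^\infty\ang{e,\udim M_{\ge\nu}}\,d\nu\ge0 .
\]
The same holds for $\ang{d,n(N)}$. If $d$ is balanced, then $\ang{d,-}$ vanishes on every $\udim M_\nu$.
\end{proof}

\subsection{Rays on which \texorpdfstring{$q$}{q} is positive}
For the rest of this section we assume that $q>0$ on $\rho$. Then $B(M,N)>0$ for all graded stable $M$ and $N$.

\begin{lemma}\label{one}
Let $M$ be a stable module which is a terminal point of $Z_e$. Then all weights of $\Ext^1_J(M,M)$ are positive. Either this space is zero, or the potential $W_{\min}$ of $M$ is, in suitable homogeneous coordinates, one of
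\[
x^{m}\ \ (m\ge3),\qquad x^2y+y^m\ \ (m\ge3),\qquad x^3+y^4,\qquad x^3+xy^3,\qquad x^3+y^5 .
\]
\end{lemma}

\begin{proof}
Proposition \ref{key} and \eqref{cB} give $c_M\le\hc(M)<1$. By Lemma \ref{basic}, $M$ is an isolated critical point. So the abelianization $g$ of $W_{\min}$ has an isolated singularity. It has weight one and order at least three.

No coordinate axis is critical for $g$. Hence, for every variable $x_i$, some monomial $x_i^ax_j$ with $a\ge2$ occurs in $g$. Let $w_-$ and $w_+$ be the smallest and the largest weight of a variable. If $w_-\le0$, these monomials give first $w_+\ge1-2w_-$, and then $w_-\le1-2w_+\le4w_--1$, which is absurd. So all weights $w_i$ are positive.

The weights of the arrows in $W_2$ are symmetric about $1/2$. Therefore $\sum_i(1-2w_i)=\hc(M)<1$, where the sum is over the variables of $g$. This inequality characterizes the simple singularities among the isolated quasi-homogeneous ones \cite{AGV}, so $g$ has one of the listed normal forms. In the case of two variables, $w(x)+w(y)>1/2$. A cyclic word of weight one then contains one of the two letters at most once, and is determined by its abelianization. Thus $W_{\min}$ has the same normal form as $g$.
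\end{proof}

\begin{lemma}\label{two}
Let $M_1$ and $M_2$ be non-isomorphic stable modules, each terminal in its moduli space. Then $M_1\oplus M_2$ is not a terminal point of its moduli space $Z_e$.
\end{lemma}

\begin{proof}
Let the quiver $Q_{\min}$ of the pair have arrows $a_1,\dots,a_r$ from $1$ to $2$, and $b_1,\dots,b_r$ from $2$ to $1$. There are no homomorphisms between $M_1$ and $M_2$, and the arrows in $W_2$ do not contribute to $B$. Hence
\begin{equation}\label{pair}
\sum_{i=1}^r\big(w(a_i)+w(b_i)-1\big)=B(M_1,M_2)>0 .
\end{equation}
In particular $r\ge1$. Suppose that $M_1\oplus M_2$ is terminal.

Let $X'$ be the moduli space of those representations of the local quiver $Q'$, of dimension vector $(1,1)$, in which some arrow $1\to2$ is non-zero. It is smooth, and carries the function $\tr W'$ of weight one. The nilpotent critical points form the projective space $P=\mathbb P(\Ext^1_J(M_1,M_2))$ of dimension $r-1$. Choose a terminal point $p$ of $P$.

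If a critical point $x\in X'$ tends to $p$ for $t\to0$, the corresponding point of $Z_e$ tends to $M_1\oplus M_2$, and so equals it. The map in \S\ref{local} is \'etale at $0$, so $x$ is nilpotent, and then $x=p$. Thus $p$ is terminal in the whole critical locus.

The identity in Lemma \ref{form} holds for arrow weights of any sign. Applied to the symmetric quiver $Q'$, it gives
\[
\hc(p)=1-B(M_1,M_1)-B(M_2,M_2)-2B(M_1,M_2)<1 .
\]
By Proposition \ref{key} and Lemma \ref{basic}, $p$ is an isolated critical point. Hence $r=1$.

Now \eqref{pair} says that the cycle $a_1b_1$ has weight greater than one. All loops of $Q_{\min}$ have positive weight by Lemma \ref{one}, so $W_{\min}$ involves neither $a_1$ nor $b_1$. The representations with zero loops and $a_1b_1\neq0$ therefore satisfy the relations. They give a curve in $Z_e$ which tends to $M_1\oplus M_2$ for $t\to0$. This is a contradiction.
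\end{proof}

\section{Attractor invariants}\label{final}

Let $d$ be indivisible with $Z_d\neq\varnothing$, and let $c(d)=c(f)$ for the function $f=\tr W$ on $X_d$. We denote by $h(d)$ the minimum of $h(M)$ over the graded modules in $Z_d$. We denote by $c_\infty(d)$ the maximum of $c_N$ over the non-nilpotent modules $N\in Z_d$, and put $c_\infty(d)=-\infty$ if there are none. Lemma \ref{basic} gives $c_N\le\dim\Ext^1_J(N,N)$.

\begin{theorem}\label{main}
Let $(Q,W)$ be a quiver with potential and a weighting, and let $d$ be an indivisible dimension vector with $Z_d\neq\varnothing$. Then
\[
c(d)=\max\{\,1-q(d)-2h(d),\ c_\infty(d)\,\},
\]
where $h(d)\ge0$, and $h(d)=0$ if $d$ is balanced. Moreover:
\begin{enumerate}
\item We have $\dim Z_d\le c(d)$, and all exponents of $\BPS_d$ lie in $[-c(d)/2,\,c(d)/2]$.
\item If all modules in $Z_d$ are nilpotent, then $c(d)\le1-q(d)$. In particular $q(d)\le1$.
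\item If in addition $d$ is balanced, then $\BPS_d\neq0$, and its extreme exponents are exactly $\pm(1-q(d))/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rays}
Let $\rho$ be a ray on which $q$ is positive, and assume that all semistable $J$-modules with dimension vector in $\rho$ are nilpotent. Then at most one of them is stable. If there is none, all attractor invariants on $\rho$ vanish. If there is one, of dimension vector $e$, the non-zero attractor invariants on $\rho$ are either
\begin{enumerate}
\item $\Omega_e=[A_m]$ for some $m\ge1$, with $q(e)\le2/(m+1)$, or
\item $\Omega_e=[D_{2m+1}]$ and $\Omega_{2e}=[A_{m-1}]$ for some $m\ge2$, with $q(e)\le1/(2m)$.
\end{enumerate}
In particular, $\Omega_d=0$ for all $d\in\rho$ with $q(d)>1$.
\end{theorem}

We apply this to two classes of algebras. For the first, let $S$ be a noetherian connected graded $3$-Calabi--Yau algebra generated in degree one, such as $\bC[x,y,z]$ or a Sklyanin algebra. Its potential has degree $k=3$ and $\dim S_1=3$, or degree $k=4$ and $\dim S_1=2$. Let a semisimple Hopf algebra $H$ act on $S$ homogeneously and inner faithfully, with trivial homological determinant. Then $S\#H$ is $3$-Calabi--Yau \cite{RRZ}. It is Morita equivalent to the Jacobian algebra of the connected McKay quiver of $S_1$, with a potential of degree $k$ \cite{Bo,Cr}. We call this algebra a \emph{noncommutative quotient of three-space}.

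The second class consists of the $SU(3)$ ADE graphs, with the cubic potentials given by Ocneanu cells. Their Jacobian algebras are finite-dimensional, and their adjacency matrices are normal with spectral radius less than $3$ \cite{EP}. Here $k=3$. In both classes we give every arrow the weight $1/k$.

\begin{corollary}\label{cor}
A noncommutative quotient of three-space has only finitely many non-zero attractor invariants $\Omega_d$ with $\ang{d,-}\neq0$. An $SU(3)$ ADE graph has only finitely many non-zero attractor invariants altogether. Each of these invariants equals $1$ or $[A_{k-1}]$, and its dimension vector satisfies
\begin{equation}\label{ineq}
k\,q(d)+\sum_id_i\,|\ang{d,e_i}|\le k .
\end{equation}
\end{corollary}

\begin{remark}[Dihedral groups]
For the quivers of \cite{MR} with all weights $1/3$, we have $3q(d)=s(d,d)+2\chi(d,d)$ in the notation used there, where $\chi$ is the Euler form of affine type $D$. The real roots which carry the invariant of a point have $s(d,d)=\chi(d,d)=1$. Hence $q(d)=1$, in agreement with Theorem \ref{main}(3). The other two non-zero values found in \cite{MR} are the virtual motives of the affine line and of the resolution. They correspond to $c_\infty(d)=1$ and $c_\infty(d)=3$.
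\end{remark}

\begin{remark}[The group of order $21$]
The finite set in Corollary \ref{cor} can contain more than the coordinate vectors. Let $V$ be the defining representation of $\bZ_7\rtimes\bZ_3\subset\mathrm{SL}_3(\bC)$. The McKay quiver has one loop at each of $V$ and $V^*$, two arrows $V\to V^*$, and one arrow $V^*\to V$. For $d=e_V+e_{V^*}$ we have $q(d)=1/3$ and $\ang{d,e_V}=-\ang{d,e_{V^*}}=1$, so \eqref{ineq} is an equality. The module in which only the arrow $V^*\to V$ is non-zero is stable and has $\hc=0$. Hence $\Omega_d=1$.
\end{remark}

\begin{remark}[Negative values of $q$]
Take a cyclic quiver with three vertices and $a\ge3$ arrows from each vertex to the next, with a generic cubic potential. For $d=(1,1,1)$ we have $1-q(d)=a-2$. The moduli space is a Calabi--Yau complete intersection of dimension $a-2$ in $\mathbb P^{a-1}\times\mathbb P^{a-1}$. One of the extreme exponents comes from its holomorphic volume form. Theorem \ref{main}(3) produces such a class for arbitrarily singular moduli spaces.
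\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $X_d$ is a free quotient of an open subset of the representation space. Its canonical bundle therefore descends from the determinant character of that space. This is the line bundle which \cite{Ki} attaches to the stability condition $\ang{d,\udim N}\ge0$. All points of $X_d$ satisfy this condition by \eqref{stab}, so a power of $K_{X_d}$ is generated by semi-invariants. If $d$ is balanced, the character is trivial, and so is $K_{X_d}$.

Theorem \ref{fixed}(2) and Lemma \ref{form} now give $c(d)\ge1-q(d)-2h(d)$. The inequality $c(d)\ge c_\infty(d)$ holds by definition. If it is strict, the closed set where $c_x=c(d)$ consists of nilpotent modules, and hence is projective. Theorem \ref{fixed}(1) then gives $c(d)\le1-q(d)-2h(d)$. This proves the formula, and the assertions about $h(d)$ follow from Lemma \ref{form}.

Statements (1)--(3) follow from the formula and Lemma \ref{basic}.
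\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
All $Z_e$ with $e\in\rho$ are projective. We show by induction on $e$ that they are finite. Every connected component has a terminal point $z$, so it suffices to show that $z$ is isolated.

Represent $z$ by a direct sum of stable modules. By induction, every proper direct summand is a terminal point of its own moduli space. Lemma \ref{two} then excludes two non-isomorphic stable summands, so $z=M^{\oplus j}$ for a terminal stable module $M$. By \S\ref{local}, the completed local ring of $Z_e$ at $z$ is topologically generated by traces of words in the loops of $Q_{\min}$. These have positive weights by Lemma \ref{one}. So a neighbourhood of $z$ is contracted to $z$ for $t\to0$. As $z$ is terminal, it is isolated.

All points of all $Z_e$ are therefore terminal, and by Lemma \ref{two} there is at most one stable module. Suppose that $M$ is such a module, and let $e$ now be its dimension vector. Since $M\oplus M$ is an isolated point, the polynomial potential $W_{\min}$ has no simple module of dimension two. This excludes most of the list in Lemma \ref{one}, because of the following modules, where $\zeta=e^{2\pi i/3}$:
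\[
\begin{array}{lll}
x^2y+y^m,\ m\text{ odd}:& y=\operatorname{diag}(1,-1),& x\text{ antidiagonal with }x^2=-m,\\
x^3+xy^3:& y=\operatorname{diag}(1,\zeta),& x\text{ antidiagonal with }x^2=-1/3,\\
x^3+y^4,\ x^3+y^5:& y=E_{21},& x=E_{12}.
\end{array}
\]
The remaining potentials are $x^{m+1}$, where $m=1$ stands for the quiver without loops, and $x^2y+y^{2m}$ with $m\ge2$.

Each $Z_{je}$ is a single point, and the other moduli spaces on $\rho$ are empty. So \S\ref{local} and Theorem \ref{flops} give the stated invariants. By \eqref{cB}, $B(M,M)$ equals $2/(m+1)$ in the first case and $1/(2m)$ in the second. Lemma \ref{form} gives $q(e)\le B(M,M)\le1$, and in the second case also $q(2e)\le2/m\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check the hypotheses of Theorem \ref{rays}. For an $SU(3)$ ADE graph, all modules are nilpotent and $q$ is positive definite.

For a noncommutative quotient, let $\delta$ be the vector of dimensions of the simple $H$-modules. It is a positive eigenvector of both the adjacency matrix and its transpose, with eigenvalue $\dim S_1=k/(k-2)$. Hence $\ang{\delta,-}=0$. By the Perron--Frobenius theorem, $q$ is positive semidefinite with kernel $\bQ\delta$. Thus $q(d)>0$ whenever $\ang{d,-}\neq0$.

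Grade $J$ by path length, and let $N$ be a finite-dimensional simple module which is not nilpotent. Make $N[z]$ a graded module by letting each arrow $a$ act as $az$. It is generated in degree zero, because $J_1N=N$. Since $J$ is noetherian, $\Tor^J_i(J_0,N[z])$ is finite-dimensional. A finite graded projective resolution of $J_0$ shows that this space is isomorphic to $\Tor^J_i(J_0,N)$ in every large degree. So $\Tor^J_i(J_0,N)=0$ for all $i$.

Equivalently, $\Ext^*_J(N,T)=0$ for all nilpotent modules $T$. By the Calabi--Yau property, $\Ext^*_J(T,N)=0$ as well. The Euler form of $J$ is $\ang{-,-}$, so $\ang{\udim N,-}=0$. Hence every finite-dimensional module is the direct sum of a nilpotent module and a module whose dimension vector is in the kernel of $\ang{-,-}$. The non-zero summands of a semistable module have dimension vectors on its ray. So all semistable modules on a ray with $\ang{d,-}\neq0$ are nilpotent.

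Theorem \ref{rays} therefore applies in both cases. The weights of $\Ext^1_J(M,M)$ lie in $\frac1k\bZ$. This leaves only the quiver without loops and the potential $x^k$, because in $x^2y+y^{2m}$ the weight of $x$ has denominator $4m\ge8$.

To prove \eqref{ineq}, put $\lambda_i=1/k$ if $\ang{d,e_i}<0$, and $\lambda_i=0$ otherwise. Then $R'_a=1/k+\lambda_j-\lambda_i$, for $a:i\to j$, is another weighting. Since $\sum_id_i\ang{d,e_i}=0$, its Tits form takes the value
\[
q'(d)=q(d)-2\sum_i\lambda_id_i\ang{d,e_i}=q(d)+\frac1k\sum_id_i\,|\ang{d,e_i}| .
\]
Theorem \ref{rays}, applied to $R'$, gives $q'(d)\le1$ whenever $\Omega_d\neq0$. This is \eqref{ineq}.

If $q$ is positive definite, \eqref{ineq} has finitely many solutions. For a noncommutative quotient, the solutions lie in finitely many classes modulo $\bZ\delta$. On each class the numbers $\ang{d,e_i}$ are constant. If one of them is non-zero, then \eqref{ineq} bounds the corresponding $d_i$, and only finitely many vectors of the class remain.
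\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} J.~Adriaenssens and L.~Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003).
\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. 158 (2022).
\bibitem{AGV} V.~Arnold, S.~Gusein-Zade and A.~Varchenko, \emph{Singularities of differentiable maps I, II}, Birkh\"auser, 1985, 1988.
\bibitem{Ar} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem{BMP} G.~Beaujard, J.~Manschot and B.~Pioline, \emph{Vafa--Witten invariants from exceptional collections}, arXiv:2004.14466.
\bibitem{Bo} R.~Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008).
\bibitem{BDLP} P.~Bousseau, P.~Descombes, B.~Le Floch and B.~Pioline, \emph{BPS dendroscopy on local $\mathbb P^2$}, arXiv:2210.10712.
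\bibitem{CDM} Q.~Chen, B.~Dirks and M.~Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.
\bibitem{Cr} S.~Crawford, \emph{Superpotentials and quiver algebras for semisimple Hopf actions}, arXiv:2103.16675.
\bibitem{DLY} D.~Davis, A.~L\H{o}rincz and R.~Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.
\bibitem{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).
\bibitem{DP} P.~Descombes and B.~Pioline, \emph{On the existence of scaling multi-centered black holes}, arXiv:2110.06652.
\bibitem{DMST} A.~Dimca, Ph.~Maisonobe, M.~Saito and T.~Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006).
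\bibitem{EP} D.~Evans and M.~Pugh, \emph{The Nakayama automorphism of the almost Calabi--Yau algebras associated to $SU(3)$ modular invariants}, Comm. Math. Phys. 312 (2012).
\bibitem{vG} O.~van Garderen, \emph{Donaldson--Thomas invariants of length 2 flops}, arXiv:2008.02591.
\bibitem{Kac} V.~Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{Ki} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem{LVW} W.~Lerche, C.~Vafa and N.~Warner, \emph{Chiral rings in $N=2$ superconformal theories}, Nuclear Phys. B 324 (1989).
\bibitem{MP} S.~Mozgovoy and B.~Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.
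\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{Donaldson--Thomas invariants for $3$-Calabi--Yau varieties of dihedral quotient type}, arXiv preprint, 2021.
\bibitem{MuP} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\bQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020).
\bibitem{RRZ} M.~Reyes, D.~Rogalski and J.~Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, arXiv:1302.0437.
\bibitem{S90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem{S91} M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2, 1991.
\bibitem{S94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).
\bibitem{S16} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.
\bibitem{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.
\bibitem{To} Y.~Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. 22 (2018).
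\bibitem{Xi} Y.~Xing, \emph{Refined attractor Donaldson--Thomas invariants of quiver models for local toric del Pezzo surfaces and local $\mathrm{PdP}_2$}, arXiv:2612.05298.
\end{thebibliography}
\end{document}
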